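# Clarke's Jacobian from density measures, by sliding a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schuricht proved that Clarke's generalized Jacobian of a locally Lipschitz map $F$ at $x$ is the set of integrals of $DF$ against the finitely additive density measures at $x$. We give a one-page proof. Its key estimate compares the integrals of $F$ over a ball and over a slightly shifted ball. The theorem of Warga and Fabián–Preiss, that the generalized Jacobian ignores null sets, is obtained as a consequence.

## 1. The theorem

Write $|E|$ for Lebesgue measure, $\operatorname{avg}_E g=|E|^{-1}\int_E g\,dz$ for averages, and $A:V$ for the scalar product of matrices.

Let $\Omega\subset\mathbb R^n$ be open and let $x\in\Omega$. A *density measure at $x$* is a finitely additive function $\mu$ from the Borel subsets of $\Omega$ to $[0,1]$ that vanishes on Lebesgue null sets and satisfies
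$$\mu(\Omega\cap B_\delta(x))=1\qquad\text{for all }\delta>0 .$$
These measures form a convex set $\operatorname{Dens}_x$.

A bounded Borel function $g$ is integrated against $\mu$ by uniform approximation with step functions. This agrees with the integral used in [S]. The integral is linear and monotone, and it ignores sets of $\mu$-measure zero. Hence
$$g\le c\ \text{ a.e. in some ball about }x\quad\Longrightarrow\quad\int g\,d\mu\le c. \tag{1}$$

Let $F:\Omega\to\mathbb R^m$ be locally Lipschitz, and let $D_F$ be the set where $F$ is differentiable. By Rademacher's theorem, $\Omega\setminus D_F$ is null. Under an integral sign, $DF$ denotes any bounded Borel function that equals the derivative a.e. near $x$. By (1), the choice does not affect $\int DF\,d\mu$. Following [S], put
$$\partial F(x)=\Big\{\int DF\,d\mu:\ \mu\in\operatorname{Dens}_x\Big\},\qquad F^\circ(x;V)=\sup_{A\in\partial F(x)}A:V .$$
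For a Lebesgue null set $N\subset\Omega$, put
$$S_N=\Big\{\lim_{j\to\infty}DF(x_j):\ x_j\to x,\ x_j\in D_F\setminus N\Big\}.$$
Clarke's generalized Jacobian [C2] is $\operatorname{conv}S_\emptyset$.

**Theorem** (Schuricht). *For every null set $N\subset\Omega$,*
$$\partial F(x)=\operatorname{conv}S_N=\big\{A\in\mathbb R^{m\times n}:\ A:V\le F^\circ(x;V)\ \text{ for all }V\in\mathbb R^{m\times n}\big\}.$$
*This set is nonempty and compact.*

The paper [S] contains several applications and does not name a main theorem. We take it to be this one, on which its concluding section is built (§5.3, source label `gd-s2`).

## 2. Previous proofs and what is new

The theorem contains the fact that $\operatorname{conv}S_N$ does not depend on $N$. This is due to Clarke [C1] for $m=1$, and to Warga [W] and Fabián–Preiss [FP] in general. Imbert [I] computed the support function of the generalized Jacobian by boundary integrals over small cubes. The description by density measures is due to Schönherr–Schuricht [SS] for $m=1$ and to Schuricht [S] in general.

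I know of two routes to the full theorem.

1. **The proof in [S].** The inclusion $\partial F(x)\subset\operatorname{conv}S_N$ uses weak\* compactness of $\operatorname{Dens}_x$, the Krein–Milman theorem, the identification of the extreme points with 0–1 measures, and the description of their integrals as essential values. The reverse inclusion uses a theory of precise derivatives, the Gauss–Green formula for Sobolev functions, a density measure at each $x_j$, and a weak\* accumulation point of these measures.

2. **A combination of known results.** One can compute the support function of $\operatorname{Dens}_x$ as in [SS], deduce the theorem for one well-chosen $N$, and pass to all $N$ by [W] or [FP]. This avoids extreme points, but a proof of the Warga–Fabián–Preiss theorem must be added to it.

**What is new is the proof**, which uses none of these results. The inclusion $\partial F(x)\subset\operatorname{conv}S_N$ is read off from (1). For the reverse inclusion, a single formula gives the representing measure, and a comparison of the volumes of two concentric balls replaces Gauss–Green. No weak derivatives, boundary integrals, mollifiers or restrictions to lines occur.

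Apart from finite-dimensional convexity, we use only Rademacher's theorem (already needed for the statement), dominated convergence, and a *generalized limit*. The last is a linear functional $\operatorname{Lim}$ on bounded real sequences such that
$$\liminf a_j\le\operatorname{Lim}_j a_j\le\limsup a_j .$$
It exists because the Hahn–Banach theorem gives a linear functional below the sublinear functional $\limsup$. The lower bound follows on replacing $a_j$ by $-a_j$.

The individual devices are familiar. The conclusion of the lemma below appears in [S, §5.2], where it is proved by Gauss–Green. Moving a difference quotient by translation invariance is a step in the usual proof of Rademacher's theorem [EG, §3.1.2]. Comparing shifted balls is standard in randomized smoothing, see [YNS]. Generalized limits of averages are the classical source of finitely additive measures.

## 3. The proof

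**Lemma** (sliding a ball). *If $F$ is Lipschitz near $y$ and differentiable at $y$, then $\operatorname{avg}_{B_r(y)}DF\to DF(y)$ as $r\downarrow0$.*

*Proof.* After translating and subtracting an affine map, we may assume $y=0$, $F(0)=0$ and $DF(0)=0$. Let $\varepsilon>0$. For all small $r$, the map $F$ is Lipschitz on $B_{2r}(0)$ and $|F|\le\varepsilon r$ there.

Let $B=B_r(0)$, let $v$ be a unit vector, and let $0<t<r$. The balls $B$ and $B+tv$ both contain $B_{r-t}(0)$, and the rest of each has volume
$$\big(1-(1-t/r)^n\big)|B|\le nt|B|/r .$$
The integrals over the common ball cancel, so
$$\Big|\operatorname{avg}_{B}\frac{F(\cdot+tv)-F}{t}\Big|
=\frac1{t|B|}\Big|\int_{B+tv}F-\int_BF\Big|
\le\frac{2\,\varepsilon r}{t|B|}\cdot\frac{nt|B|}{r}=2n\varepsilon .$$
As $t\downarrow0$, the difference quotients are bounded and converge a.e. to $DF\,v$. Dominated convergence gives $|(\operatorname{avg}_BDF)\,v|\le2n\varepsilon$ for every unit vector $v$. ∎

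*Proof of the theorem.* Near $x$, the derivative is bounded and $D_F\setminus N$ has full measure. So the set $S_N$ of cluster values is nonempty and compact, and therefore so is its convex hull. Put $h(V)=\max_{A\in S_N}A:V$. By separation in $\mathbb R^{m\times n}$,
$$\operatorname{conv}S_N=\{A:\ A:V\le h(V)\text{ for all }V\}. \tag{2}$$

**Step 1: $\partial F(x)\subset\operatorname{conv}S_N$.** Fix $V$ and $\varepsilon>0$. We have $DF:V\le h(V)+\varepsilon$ at all points of $D_F\setminus N$ in some ball about $x$. Otherwise the Bolzano–Weierstrass theorem would give $A\in S_N$ with $A:V\ge h(V)+\varepsilon$. By (1), every $\mu\in\operatorname{Dens}_x$ therefore satisfies
$$\Big(\int DF\,d\mu\Big):V\le h(V)+\varepsilon .$$
Let $\varepsilon\downarrow0$ and apply (2).

**Step 2: $\operatorname{conv}S_N\subset\partial F(x)$.** Since $\operatorname{Dens}_x$ is convex, so is $\partial F(x)$. It thus suffices to represent a matrix $A=\lim DF(x_j)$ with $x_j\in D_F$ and $x_j\to x$. By the lemma, choose balls $U_j\subset\Omega$ with centre $x_j$ and radius less than $1/j$ such that
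$$|\operatorname{avg}_{U_j}DF-DF(x_j)|<1/j .$$
For Borel sets $E\subset\Omega$, define
$$\mu(E)=\operatorname{Lim}_j\frac{|E\cap U_j|}{|U_j|}. \tag{3}$$
This set function is finitely additive, takes values in $[0,1]$, and vanishes on null sets. Every ball about $x$ contains all but finitely many $U_j$, so $\mu\in\operatorname{Dens}_x$.

The identity $\int g\,d\mu=\operatorname{Lim}_j\operatorname{avg}_{U_j}g$ holds for step functions by (3), and for all bounded Borel $g$ by uniform approximation. Applied to each entry of $DF$, it gives $\int DF\,d\mu=A$.

Thus $\partial F(x)=\operatorname{conv}S_N$. It follows that $F^\circ(x;\cdot)=h$, and (2) is the remaining equality. ∎

## 4. By-products

Nothing in this section is needed for the proof above.

**Null sets and the support function.** The definition of $\partial F(x)$ does not involve $N$. Hence $\operatorname{conv}S_N=\operatorname{conv}S_\emptyset$, which is the Warga–Fabián–Preiss theorem. We also recover the formula of [S, §5.3]:
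$$F^\circ(x;V)=\limsup_{y\to x,\ y\in D_F\setminus N}DF(y):V=\lim_{\delta\downarrow0}\ \operatorname*{ess\,sup}_{B_\delta(x)}\,DF:V .$$
The first equality says that $F^\circ(x;V)=h(V)$. The last expression is at most $h(V)$ by the pointwise bound in Step 1, and at least $F^\circ(x;V)$ by (1).

**Existence of density measures.** In [S, §3.1], $\Omega$ is any Borel set, and the balls about $x$ are replaced by the $\delta$-neighbourhoods $C_\delta$ of a possibly unbounded set $C$, or of $\infty$. The existence theorem there says that if a Borel set $E\subset\Omega$ satisfies $|E\cap C_\delta|>0$ for all $\delta>0$, then some density measure at $C$ has $\mu(E)=1$.

Formula (3) proves this with no case distinction. Take for $U_j$ any Borel subset of $E\cap C_{1/j}$ of finite positive measure. Then $U_j\subset E\cap C_\delta$ for large $j$, so $\mu(E\cap C_\delta)=1$ for every $\delta$.

**The mean value formula.** Let $f\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^m)$ be continuous. Let $[a,b]\subset\Omega$ be a segment of length $\ell>0$, and let $K_\delta$ be its $\delta$-neighbourhood. Then
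$$f(b)-f(a)=\lim_{\delta\downarrow0}\operatorname{avg}_{K_\delta}\big(Df\,(b-a)\big). \tag{4}$$

To see this, slide $K_\delta$ along $v=(b-a)/\ell$. Let $\sigma$ be the $(n-1)$-volume of a disc of radius $\delta$, with $\sigma=1$ if $n=1$. For $0<t<\min(\delta,\ell)$, the sets $(K_\delta+tv)\setminus K_\delta$ and $K_\delta\setminus(K_\delta+tv)$ both have volume $t\sigma$. They lie in $B_{2\delta}(b)$ and $B_{2\delta}(a)$, respectively. Difference quotients of a Sobolev function converge in $L^1_{\rm loc}$, so letting $t\downarrow0$ gives
$$\Big|\frac1\sigma\int_{K_\delta}Df\,v-\big(f(b)-f(a)\big)\Big|\le\operatorname*{osc}_{B_{2\delta}(a)}f+\operatorname*{osc}_{B_{2\delta}(b)}f .$$
Since $\ell\sigma\le|K_\delta|\le(\ell+2\delta)\sigma$, this proves (4).

Suppose also that $Df\,(b-a)$ is essentially bounded near the segment. Then (4) gives $f(b)-f(a)=\int Df\,(b-a)\,d\mu$ for every $\mu$ whose integrals lie between the lower and upper limits of the averages over $K_\delta$. This is the property of the measures used in the mean value theorem of [S, §5.2].

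**The nonconstructive input is minimal.** Work in ZF with dependent choice (DC). Section 3 derives the theorem from the existence of a generalized limit. Conversely, the theorem for $F=0$ on $\mathbb R$ gives some $\mu\in\operatorname{Dens}_0$. Put $R_j=\{z:\frac1{j+1}\le|z|<\frac1j\}$. By (1),
$$(a_j)\longmapsto\int\sum_j a_j\mathbf 1_{R_j}\,d\mu$$
is a generalized limit. So the theorem is equivalent to the one nonconstructive fact that we used.

The proof in [S] needs strictly more. If $\mu$ takes only the values 0 and 1, then $\{J\subset\mathbb N:\mu(\bigcup_{j\in J}R_j)=1\}$ is a nonprincipal ultrafilter. Pincus and Solovay [PS] showed that, if ZF is consistent, then ZF + DC + Hahn–Banach does not prove that such an ultrafilter exists.
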